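\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal orbits without mode locking]{Optimal orbits without mode locking, and the critical regularity for devil's staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the classical examples of ergodic optimization over a hyperbolic system, the optimal orbit depends on a parameter through a complete devil's staircase. We show that hyperbolicity and smoothness do not force this behavior, and on shifts we find the regularity that does. For every $C^\infty$ map with a horseshoe, in particular every transitive Anosov diffeomorphism, and every $d\ge2$, we construct a $C^\infty$ function $F$ with values in $\R^d$ such that
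\[
\max_{\mu}\int\langle v,F\rangle\,d\mu=|v|\qquad\text{for all }v\in\R^d .
\]
Thus the rotation set of $F$ is a round ball. No potential $\langle v,F\rangle$ with $v\ne0$ has a periodic optimal orbit, and no orbit is optimal for two different directions. On a subshift of finite type with positive entropy the same holds with variations $O(\exp(-ck^2/\log^6k))$. In contrast, if the variations are at most $\exp(-\kappa k^2)$ with $\kappa$ large, then every affine one-parameter family has a complete staircase. So the critical modulus is $\exp(-k^{2+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations and main theorems}

Let $T$ be a continuous map of a compact metric space $X$, and let $\cM(X,T)$ be the set of invariant Borel probability measures. For continuous $f:X\to\R$ and $F:X\to\R^d$ put
\[
\beta(f)=\max_{\mu\in\cM(X,T)}\int f\,d\mu,\qquad
\Rot(F)=\Big\{\int F\,d\mu:\mu\in\cM(X,T)\Big\}.
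\]
A measure attaining $\beta(f)$ is \emph{$f$-maximizing}, and an orbit on which the averages of $f$ converge to $\beta(f)$ is \emph{$f$-optimal}. The \emph{rotation set} $\Rot(F)$ is compact and convex, with support function $v\mapsto\beta(\langle v,F\rangle)$.

Hunt and Ott \cite{HO} observed numerically that optimal orbits of chaotic maps lock: as a parameter varies, the optimal orbit is periodic and constant on each of a collection of intervals of full total length. Bousch \cite{Bou} proved this for the doubling map and the family $\cos2\pi(x-t)$. The corresponding rotation set, his ``fish'', has all its curvature concentrated at a dense set of corners. The same phenomenon is known for one-dimensional ground states as a complete devil's staircase \cite{Aub,BB}. We use this term in a weak sense. A family $f+tg$ has a \emph{complete staircase} if the second derivative of the convex function $t\mapsto\beta(f+tg)$ is a singular measure. Equivalently, the optimal average of $g$ has derivative zero at almost every $t$.

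Much is now known about typical potentials. Following the conjecture of Yuan and Hunt \cite{YH}, periodic optimization was shown to hold on an open dense set of Lipschitz, H\"older or $C^1$ functions by Contreras \cite{Con} and by Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ}. Hou, Tian and Zhang \cite{HTZ} used this to compute three entropies of the set of optimal orbits. Gao, Shen and Zhang \cite{GSZ} treated generic smooth families over analytic expanding circle maps, and Hao, Koval and Li \cite{HKL} proved prevalence for Lipschitz functions on subshifts of finite type. Merely continuous potentials behave very differently. On shifts their rotation sets can be arbitrary convex bodies \cite{KW}, and are generically strictly convex with $C^1$ boundary \cite{PM}. See \cite{Boc} for a survey of this contrast.

These results do not say whether the staircase is due to regularity or to genericity. We ask: \textbf{over a hyperbolic system, how regular must a family be for a complete staircase to be unavoidable?}

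Our first theorem shows that $C^\infty$ is not enough, and that locking can disappear altogether. We say that $T$ \emph{has a horseshoe} if its restriction to some compact invariant set is conjugate to a one-sided or two-sided subshift of finite type (SFT) with positive entropy. This holds for expanding maps of closed manifolds, transitive Anosov diffeomorphisms, and smooth surface diffeomorphisms with positive entropy \cite{KH}. For a function on a subshift let
\[
\var_kF=\sup\{|F(x)-F(y)|:x_i=y_i\text{ whenever }|i|\le k\}.
\]

\begin{theorem}\label{thm:ball}
Let $d\geq2$.
\begin{itemize}
\item If $T$ is a $C^\infty$ map of a compact manifold $X$ and has a horseshoe, then there is $F\in C^\infty(X,\R^d)$ such that $\Rot(F)$ is the closed Euclidean unit ball.
\item If $(X,T)$ is an SFT with positive entropy, then the unit ball is the rotation set of a function $F$ satisfying, for some $C,c>0$,
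\[
\var_kF\le C\exp\big(-ck^2/\log^6(k+2)\big).
\]
\end{itemize}
In both cases $|\int F\,d\mu|<1$ for every periodic measure $\mu$. Moreover, there is $h_0>0$ such that every unit vector equals $\int F\,d\mu$ for some $\mu$ with entropy $h(T,\mu)\ge h_0$.
\end{theorem}

For $d=2$ this gives $\beta(F_1+tF_2)=\sqrt{1+t^2}$, a real analytic and strictly convex function. The second theorem shows that the modulus above is optimal up to the logarithmic factor.

\begin{theorem}\label{thm:stair}
Let $(X,T)$ be an SFT on $a\ge2$ symbols, and let $\kappa>0$. Suppose that $\var_kf$ and $\var_kg$ are at most $\exp(-\kappa k^2)$ for all large $k$. Then the second derivative of $t\mapsto\beta(f+tg)$ is carried by a set of Hausdorff dimension at most $12(\log a)^2/\kappa$. In particular, the staircase is complete if $\kappa>12(\log a)^2$.
\end{theorem}

Hence, among potentials with variations $O(\exp(-k^s))$, every staircase is complete when $s>2$, while for $s<2$ there are families with no locking at all.

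\begin{remark}
Rotation sets of locally constant functions are polytopes spanned by cycles in a graph \cite{Zie}. This links the question to the parametric shortest path problem, where a graph with $V$ vertices can have $V^{\Theta(\log V)}$ breakpoints. The upper bound is due to Gusfield \cite{Gus}, and Theorem \ref{thm:stair} is a short consequence of his argument. The lower bound is due to Carstensen \cite{Car}, and was simplified by Mulmuley and Shah \cite{MS}. From their constructions we take the idea of a recursion in which digits of the parameter appear as increments of a shared register. A large number of breakpoints is not enough for Theorem \ref{thm:ball}. The corners created at each scale must be removed exactly at finer scales, and all scales must fit into a single very regular potential.
\end{remark}

\begin{remark}
Our families are specially constructed. They do not contradict the conjectures of Hunt--Ott and Yuan--Hunt, which concern typical potentials, and we do not settle those conjectures in the $C^r$ topology for $r\ge2$.
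\end{remark}

\subsection{Application}
Let $T$ be a transitive $C^\infty$ Anosov diffeomorphism of a compact manifold $X$. Take $F$ and $h_0$ from Theorem \ref{thm:ball}, and write $f_\theta=\langle\theta,F\rangle$ for unit vectors $\theta\in\R^d$.

\subsubsection{Optimal orbits}
As in \cite{HTZ}, $S^{op}_f$ denotes the set of points whose orbit is $f$-optimal, and $h^B_{top}\le h^P_{top}$ denote Bowen and packing entropy. Both entropies of $S_f^{op}$ vanish for an open dense set of $C^1$ functions \cite[Theorem 1.4]{HTZ}. Our whole sphere of smooth functions avoids that set, and its optimal orbits change with every change of direction.

\begin{theorem}\label{thm:orbits}
For every unit vector $\theta$,
\[
S^{op}_{f_\theta}=\Big\{x\in X:\frac1n\sum_{i=0}^{n-1}F(T^ix)\to\theta\Big\}.
\]
These sets are pairwise disjoint, contain no periodic point, and satisfy
$h^P_{top}(T,S^{op}_{f_\theta})\ge h^B_{top}(T,S^{op}_{f_\theta})\ge h_0$.
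\end{theorem}

\subsubsection{Equilibrium states}
An equilibrium state of $f$ is a measure maximizing $h(T,\mu)+\int f\,d\mu$. In our family the average of $F$ develops neither jumps nor plateaus as the temperature goes to zero.

\begin{theorem}\label{thm:eq}
For every unit vector $\theta$, every $s>0$ and every equilibrium state $\mu$ of $sf_\theta$,
\[
\Big|\int F\,d\mu-\theta\Big|^2\le\frac{2h_{top}(T,X)}{s}\qquad\text{and}\qquad h(T,\mu)\ge h_0 .
\]
\end{theorem}

Section \ref{sec:prelim} contains two elementary lemmas. Section \ref{sec:ball} proves Theorem \ref{thm:ball} and is the main part of the paper. Theorem \ref{thm:stair} is proved in Section \ref{sec:stair}, and the applications in Section \ref{sec:appl}.

\section{Preliminary}\label{sec:prelim}
We write $\N=\{0,1,\dots\}$ and denote every shift map by $\sigma$. For a random vector $Y$ put $\Var Y=\E|Y-\E Y|^2$.

\subsection{Horseshoes}
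\begin{lemma}\label{lem:horseshoe}
Suppose that $T$ has a horseshoe, and let $\mathcal B$ be a nonempty finite set. There are $N\ge1$ and a compact set $\Lambda$ with $T^N\Lambda\subset\Lambda$ such that $\Lambda,T\Lambda,\dots,T^{N-1}\Lambda$ are pairwise disjoint, and there is a continuous surjection $\rho:\Lambda\to\mathcal B^{\N}$ with $\rho T^N=\sigma\rho$.
\end{lemma}
\begin{proof}
Present the SFT by the edges of a graph. As the entropy is positive, some vertex has two different first-return loops $a,b$. Let $k=\sharp\mathcal B$. The loops $bba^sba^{k+1-s}$, $1\le s\le k$, have a common length $N$. Let $\Lambda$ consist of their infinite concatenations, with a word starting at coordinate $0$, and let $\rho$ read off the successive values of $s$. The visits to the vertex determine the decomposition of a sequence into the loops $a,b$, and the pattern $abb$ locates the boundaries between words. This gives disjointness.
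\end{proof}

\subsection{A cubic map}
Define $\varphi:\R^d\to\R^d$ by $\varphi(x)=\frac12(3-|x|^2)x$. It fixes every unit vector.

\begin{lemma}\label{lem:cubic}
If $|\theta|=1$ and $|x|^2\le2$, then $\langle\theta,\varphi(x)\rangle\le1-\frac14|x-\theta|^2$.
\end{lemma}
\begin{proof}
Substituting $2\langle\theta,x\rangle=1+|x|^2-|x-\theta|^2$ gives
\[
\langle\theta,\varphi(x)\rangle=1-\tfrac14(|x|^2-1)^2-\tfrac14(3-|x|^2)|x-\theta|^2.\qedhere
\]
\end{proof}

\section{The ball as a rotation set}\label{sec:ball}
We first realize small pieces of the sphere on a full shift.

\begin{proposition}\label{prop:shift}
There are a finite alphabet $\mathcal A$ and constants $C,c>0$, depending only on $d$, with the following property. For every small $\eps>0$ there are finitely many functions $H_l:\mathcal A^{\N}\to\R^d$ and unit vectors $\theta_l$ such that:
\begin{enumerate}
\item $|H_l-\theta_l|\le C\eps$ and $\var_kH_l\le C\eps\exp(-ck^2/\log^6(k+2))$;
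\item $|\int H_l\,d\nu|\le1$ for every invariant measure $\nu$, with strict inequality if $\nu$ is periodic;
\item every unit vector equals $\int H_l\,d\nu$ for some $l$ and some invariant $\nu$ of entropy at least $\frac12\log2$.
\end{enumerate}
\end{proposition}

Here is the idea. A sequence describes the digits of a point $x$, and the average of the potential along it is $\varphi(x)$. The required modulus means that windows of length $k$ must serve for nearly $k^2$ bits of $x$, so the digits cannot all be stored in a window. Instead, each digit is added to a shared register and later removed, and products of digits are recovered by comparing the two sides of such an event. Local rules check only a small residue of each digit. Two occurrences of a digit are therefore equal or far apart, and in the second case Lemma \ref{lem:cubic} produces a loss that exceeds all the resulting errors.

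Until the end of Subsection \ref{sub:prop}, $C$ denotes constants depending only on $d$.

\subsection{Digits, registers and blocks}
We use two large integers $Q$ and $L_0$. The first is fixed in Lemma \ref{lem:block} in terms of $d$ alone, and the second is chosen below in terms of $d$ and $Q$. An integer $j\ge1$ is called a \emph{level}, and $e(j)=\lfloor\log_2j\rfloor$ is its \emph{generation}. Put
\[
n_j=2^{2^{e(j)+4}},\qquad \delta_0=1,\qquad \delta_j=\delta_{j-1}/n_j,\qquad q_j=Qj^6,\qquad L_j=3^jL_0,
\]
and $\ell_e=L_{2^{e+1}-1}$ for $e\ge-1$. Since $n_j\ge2^{8j}$,
\begin{equation}\label{eq:delta}
\delta_{m-1}\le2^{-4m(m-1)}.
\end{equation}
A \emph{digit of level $j$} is an element of $\{0,1/n_j,\dots,1-1/n_j\}^d$. Every $x\in[0,1]^d$ can be written as $\sum_{j\ge1}\delta_{j-1}u_j$ with digits $u_j$. The terms of level greater than $j$ always sum to a point of $[0,\delta_j]^d$.

\medskip\noindent\textbf{Registers.}
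Let $e\ge0$, and let $n$ be the common value of $n_j$ in generation $e$. A \emph{register value of generation $e$} is a family $R=(R_w)$ indexed by the finite lists $w$ of nonzero multi-indices in $\N^d$ with total degree at most $2$. We require $R_\emptyset=1$ and $R_w\in n^{-2}\Z\cap[0,4^e]$. For a digit $u$ define a real family $\Theta_uR$ by
\[
(\Theta_uR)_\emptyset=1,\qquad(\Theta_uR)_{w\alpha}=R_{w\alpha}+R_wu^\alpha,
\]
where $w\alpha$ is the list $w$ followed by $\alpha$. The map $\Theta_u$ is injective, by induction on the length of the list. The pair $(R,\Theta_uR)$ determines $u$.

\medskip\noindent\textbf{Storage.}
Let $p_e$ be the smaller of $3^{2^e-1}$ and the least power of $3$ that is at least $2^e(e+1)^3$. Put $P_e=p_eL_0$. Then $P_e$ divides both $P_{e+1}$ and $\ell_{e-1}$, and $p_e$ is comparable to $2^e(e+1)^3$.

A \emph{record of generation $e$} consists of a multiple $b$ of $P_e$ modulo $\ell_e$, a register value, and a residue $c_j\in(\Z/q_j\Z)^d$ for each level $j$ of generation $e$. The number of records is at most $2^{B_e}$, with an integer $B_e=O_{d,Q}((e+1)2^e)$ independent of $L_0$. Choose $L_0$ so large that $\sum_eB_e/P_e\le\frac12$. We can then choose, one after another, sets $I_e\subset\{0,\dots,P_e-1\}$ of size $B_e$ such that the sets $I_e+P_e\Z$ are pairwise disjoint. Fix a surjection from $\{0,1\}^{I_e}$ onto the records of generation $e$.

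Let $\mathcal A=(\Z/L_0\Z)\times\{0,1\}$. For every $y\in\mathcal A^{\Z}$ we attach data to each site $i\in\Z$. The address $a_{-1}(i)$ is the first component of $y_i$. Given $a_{e-1}(i)\in\Z/\ell_{e-1}\Z$, let $r\in[0,P_e)$ be its residue modulo $P_e$. The bits of $y$ on $i-r+I_e$ encode a record. Denote its register value by $R^e(i)$ and its residues by $c_j(i)$, and set $a_e(i)=b+r\in\Z/\ell_e\Z$. All these data depend only on the coordinates within distance $P_e$ of $i$, in a shift-equivariant way.

\medskip\noindent\textbf{Rules.}
The rule of generation $-1$ at $i$ is $a_{-1}(i)=a_{-1}(i-1)+1$. For $e\ge0$ the rules at $i$ are as follows.
\begin{itemize}
\item $a_e(i)=a_e(i-1)+1$ and $a_e(i)\equiv a_{e-1}(i)\pmod{\ell_{e-1}}$. Also $c_j(i)=c_j(i-1)$ for all $j$ of generation $e$.
\item Suppose that $a_e(i)\equiv sL_{j-1}\pmod{L_j}$, where $e(j)=e$ and $s=\pm1$. We call $i$ a \emph{junction} of level $j$ and sign $s$. Put $(i^{\out},i^{\inn})=(i-1,i)$ if $s=1$, and $(i^{\out},i^{\inn})=(i,i-1)$ if $s=-1$. We require that there be a digit $u(i)$ of level $j$ with
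\[
R^e(i^{\inn})=\Theta_{u(i)}R^e(i^{\out}),\qquad n_ju(i)\equiv c_j(i)\pmod{q_j}.
\]
\item If $i$ is not a junction of a level of generation $e$, then $R^e(i)=R^e(i-1)$.
\end{itemize}
A site is \emph{$e$-legal} if the rules of generations $-1,\dots,e$ hold there.

For $m\ge1$, an \emph{$m$-block} is an interval $[i,i+L_m)$ of $e(m)$-legal sites with $a_{e(m)}(i)\equiv0\pmod{L_m}$. Distinct $m$-blocks are disjoint. Repeated trisection divides an $m$-block into sub-blocks of levels $m,m-1,\dots,0$. A sub-block of level $k\ge1$ has two junctions of level $k$, separating its thirds, and their inner sides lie in the middle third. The junctions of a block are those arising in this way from its sub-blocks.

A block or sub-block is \emph{uniform} if, on each level, all its junctions carry the same digit. In any block, two digits of level $j$ differ by an element of $(q_j/n_j)\Z^d$.

\subsection{Some lemmas}
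\begin{lemma}\label{lem:restore}
If $A$ is a uniform sub-block of an $m$-block, then each register $R^e$, $e\le e(m)$, has the same value at the first and last sites of $A$.
\end{lemma}
\begin{proof}
Use induction on the level $k$ of $A$. For $k=0$ the registers are constant. For $k\ge1$, crossing any third of $A$ leaves the value unchanged. The two junctions of level $k$ affect only $R^{e(k)}$. The first applies $\Theta_u$ and the second undoes it, since they have the same digit $u$.
\end{proof}

A \emph{monomial} is a list $W=((j_1,\alpha_1),\dots,(j_r,\alpha_r))$ with $r\ge1$, levels $j_1>\dots>j_r$, and nonzero multi-indices of total degree at most $3$. For digits $u_1,u_2,\dots$ put
\[
u_W=\prod_{h=1}^ru_{j_h}^{\alpha_h},\qquad\delta_W=\prod_{h=1}^r\delta_{j_h-1}.
\]
For $0\le h<r$ let $\cR_{W,h}(i)=\prod_eR^e_{w_e}(i)$, where $w_e$ lists, in order, those of $\alpha_1,\dots,\alpha_h$ whose levels have generation $e$. At most two of these lists are nonempty, so $0\le\cR_{W,h}\le j_1^4$. Also $\cR_{W,0}=1$. If $1\le h<r$, then at an $e(j_1)$-legal junction $p$ of level $j_h$ the rules give
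\begin{equation}\label{eq:jump}
\cR_{W,h}(p^{\inn})-\cR_{W,h}(p^{\out})=\cR_{W,h-1}(p^{\out})\,u(p)^{\alpha_h}.
\end{equation}

Let $p=p_1$ be a junction of level $j_1$ and sign $s_1$ in a $j_1$-block. Given signs $s_2,\dots,s_r$, put $p_h=p_{h-1}+s_hL_{j_h-1}$. This is a junction of the same block, of level $j_h$ and sign $s_h$. A single sub-block of level $j_h-1$ separates it from $p_{h-1}$. One end site of that sub-block is $p_h^{\out}$. The other is $p_{h-1}^{\inn}$ if $s_{h-1}s_h=1$, and $p_{h-1}^{\out}$ otherwise. Define
\[
\Gamma_W(p)=\sum_{s_2,\dots,s_r=\pm1}s_1s_r\,\cR_{W,r-1}(p_r^{\out})\,u(p_r)^{\alpha_r}.
\]
Each summand uses the data at a single junction. The next lemma shows that the sum nevertheless computes a product of digits located far apart.

\begin{lemma}\label{lem:product}
Let $A$ be a $k$-block. Let $j$ be the least level on which its digits are not all equal, with $j=\infty$ if $A$ is uniform. If $j<\infty$, let $b$ be the diameter, in the maximum norm, of its set of digits of level $j$. Let $p$ be a junction of $A$ of level $k$, put $u_k=u(p)$, and for $i<k$ let $u_i$ be any digit of level $i$ occurring in $A$. Then for every monomial with $j_1=k$,
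\[
|\Gamma_W(p)-u_W|\le
\begin{cases}
0,&r=1\text{ or }j_2<j,\\
4k^4b,&j_2=j,\\
5k^4,&j_2>j.
\end{cases}
\]
\end{lemma}
\begin{proof}
The case $r=1$ is the definition. The last case holds because $\Gamma_W(p)$ has at most four summands. For the others, consider the partial sums
\[
\Gamma_h(p_h)=\sum_{s_{h+1},\dots,s_r}s_hs_r\,\cR_{W,r-1}(p_r^{\out})\,u(p_r)^{\alpha_r},
\]
which satisfy $\Gamma_h(p_h)=\sum_{s_{h+1}}s_hs_{h+1}\Gamma_{h+1}(p_{h+1})$ for $h<r$. We claim that if $h=r$ or $j_{h+1}<j$, then
\begin{equation}\label{eq:partial}
\Gamma_h(p_h)=\cR_{W,h-1}(p_h^{\out})\,u(p_h)^{\alpha_h}\prod_{i>h}u_{j_i}^{\alpha_i}.
\end{equation}
This is clear for $h=r$. Suppose that $j_{h+1}<j$ and that \eqref{eq:partial} holds for $h+1$. Both choices of $p_{h+1}$ carry the digit $u_{j_{h+1}}$. By Lemma \ref{lem:restore}, the two values of $\cR_{W,h}(p_{h+1}^{\out})$ are $\cR_{W,h}(p_h^{\inn})$ and $\cR_{W,h}(p_h^{\out})$. They occur with signs $+$ and $-$, so \eqref{eq:jump} proves the claim. Taking $h=1$ settles the case $j_2<j$.

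If $j_2=j$, then \eqref{eq:partial} holds for $h=2$, and the sub-blocks of level $j_2-1$ are still uniform. Hence
\[
\Gamma_W(p)=\Big(\cR_{W,1}(p^{\inn})(u')^{\alpha_2}-\cR_{W,1}(p^{\out})(u'')^{\alpha_2}\Big)\prod_{i>2}u_{j_i}^{\alpha_i}
\]
for two digits $u',u''$ of level $j$ in $A$. As $|\alpha_2|\le2$, replacing both by $u_j$ changes this by at most $4k^4b$. By \eqref{eq:jump}, the result of the replacement is $u_W$.
\end{proof}

We now define the potential. Fix a cube $z+[0,\eps]^d$ meeting the unit sphere, with $\eps$ so small that it lies in $\{|x|^2\le2\}$. Put $\psi(x)=\varphi(z+\eps x)$. Expanding this cubic polynomial gives vectors $c_W\in\R^d$ such that
\begin{equation}\label{eq:expand}
\psi\Big(\sum_{j\le m}\delta_{j-1}u_j\Big)=\psi(0)+\sum_{W:\,j_1\le m}c_Wu_W .
\end{equation}
We have $|c_W|\le C\eps\delta_W$, and $|c_W|\le C\eps^2\delta_W$ if $r\ge2$. Since $\sum_j\delta_j\le2$, it follows that
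\begin{equation}\label{eq:coef}
\sum_{W:\,j_1=k}|c_W|\le C\eps\delta_{k-1},\qquad
\sum_{W:\,j_1=k,\ j_2=j}|c_W|\le C\eps^2\delta_{k-1}\delta_{j-1}.
\end{equation}
These constants do not depend on $Q$ or $L_0$.

Define $\Phi_m:\mathcal A^{\Z}\to\R^d$ to be zero unless the site $0$ is $e(m)$-legal, in which case
\[
\Phi_m=\frac{L_m}2\sum s_1s_r\,c_W\,\cR_{W,r-1}(0^{\out})\,u(0)^{\alpha_r}.
\]
The sum runs over the monomials with $j_1=m$ and the signs $s_1,\dots,s_r$ such that $a_{e(m)}(0)\equiv\sum_hs_hL_{j_h-1}\pmod{L_m}$. This congruence makes $0$ a junction of level $j_r$. The function $\Phi_m$ depends only on the coordinates $|i|\le P_{e(m)}+1$, and
\begin{equation}\label{eq:size}
|\Phi_m|\le\eps\lambda_m,\qquad\text{where }\lambda_m=Cm^4L_m\delta_{m-1}.
\end{equation}
If $A$ is a $k$-block whose junctions of level $k$ are $p,p'$, then
\begin{equation}\label{eq:blocksum}
\frac1{L_k}\sum_{i\in A}\Phi_k(\sigma^iy)=\sum_{W:\,j_1=k}c_W\,\frac{\Gamma_W(p)+\Gamma_W(p')}2 .
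\end{equation}
For an $m$-block $B$ put
\[
G(B)=\psi(0)+\frac1{L_m}\sum_{i\in B}\sum_{k=1}^m\Phi_k(\sigma^iy).
\]

\begin{lemma}\label{lem:block}
If $Q$ is large enough in terms of $d$, then $|G(B)|\le1$ for every block $B$. If $B$ is uniform with digits $u_1,\dots,u_m$, then $G(B)=\psi(\sum_{j\le m}\delta_{j-1}u_j)$.
\end{lemma}
\begin{proof}
Choose a random chain $B=A_m\supset A_{m-1}\supset\dots\supset A_1$ by passing each time to a uniformly chosen third. Independently, choose uniformly one of the two junctions of level $k$ in each $A_k$, and let $u_k$ be its digit. Put $Y_B=\sum_{k\le m}\delta_{k-1}u_k$. Define $Y_A$ for sub-blocks in the same way. Conditionally on $A_k=A$ and on the junctions chosen above level $k$, the vector $Y_B$ is distributed as a translate of $Y_A$. Therefore
\begin{equation}\label{eq:totalvar}
\sum_{A\text{ of level }k}3^{k-m}\Var Y_A\le\Var Y_B\qquad(1\le k\le m).
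\end{equation}
By \eqref{eq:expand} and \eqref{eq:blocksum},
\begin{equation}\label{eq:errors}
G(B)-\E\psi(Y_B)=\sum_{k=1}^m\ \sum_{A\text{ of level }k}3^{k-m}\mathcal E(A).
\end{equation}
Here $\mathcal E(A)=\sum_{j_1=k}c_W\,\E[\Gamma_W(p)-u_W]$, where the expectation refers to the choices defining $Y_A$, and $p$ is the chosen junction of level $k$.

Fix $A$ of level $k$, and let $j,b$ be as in Lemma \ref{lem:product}. If $j\ge k$, that lemma gives $\mathcal E(A)=0$. This already proves the assertion about uniform blocks.

Suppose that $j<k$, and put $\Delta=b\delta_{j-1}$. The rule on residues gives $b\ge q_j/n_j$, that is,
\begin{equation}\label{eq:gap}
\Delta\ge q_j\delta_j.
\end{equation}
By Lemma \ref{lem:product} and \eqref{eq:coef},
\begin{equation}\label{eq:errbound}
|\mathcal E(A)|\le C\eps^2k^4\delta_{k-1}\Big(b\delta_{j-1}+\sum_{i>j}\delta_{i-1}\Big)\le C\eps^2k^4\delta_{k-1}\Delta .
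\end{equation}

Next we bound the variance from below. Take two junctions of level $j$ in $A$ whose digits are at distance $b$. Each is chosen with probability $\frac123^{j-k}$. The digits below level $j$ are constant, and those above it contribute a vector in $[0,\delta_j]^d$. So values of $Y_A$ on the two events are at least $\Delta-\delta_j\ge\Delta/2$ apart. With $Y_A'$ an independent copy,
\[
\Var Y_A=\tfrac12\E|Y_A-Y_A'|^2\ge\tfrac1{16}9^{j-k}\Delta^2 .
\]
Together with \eqref{eq:gap} and \eqref{eq:errbound}, this yields
\[
|\mathcal E(A)|\le C\eps^2\,\frac{k^4\,9^{k-j}}{Qj^6}\,\frac{\delta_{k-1}}{\delta_j}\,\Var Y_A\le\frac{C\eps^2}{Qk^2}\Var Y_A .
\]
For the last step, note that $k/j\le2^{k-j}$, that $\delta_{k-1}/\delta_j\le2^{-16(k-j-1)}$, and that $9\cdot2^6<2^{16}$.

None of these constants depends on $Q$ or $L_0$. By \eqref{eq:totalvar} and \eqref{eq:errors}, we can fix $Q$ so that
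\[
|G(B)-\E\psi(Y_B)|\le\tfrac14\eps^2\Var Y_B.
\]
On the other hand, Lemma \ref{lem:cubic} gives, for every unit vector $\theta$,
\[
\langle\theta,\E\psi(Y_B)\rangle\le1-\tfrac14\E|z+\eps Y_B-\theta|^2\le1-\tfrac14\eps^2\Var Y_B .
\]
Hence $\langle\theta,G(B)\rangle\le1$ for every $\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shift}}\label{sub:prop}
Cover the unit sphere by finitely many cubes of side $\eps$ that meet it, and choose a unit vector $\theta_l$ in the $l$-th cube. For this cube define, on $\mathcal A^{\Z}$,
\[
\Phi=\psi(0)+\sum_{m\ge1}\Phi_m,\qquad
D=\sum_{m\ge1}3L_m\lambda_m\,\mathbf 1_{\{0\text{ is not }e(m)\text{-legal}\}},
\]
and put $H_l=\Phi-4\eps D\theta_l$. To obtain a function on $\mathcal A^\N$, compose the $m$-th term of each series with $\sigma^{P_{e(m)}+1}$. This changes no integral against an invariant measure, so we check Items (2) and (3) for the two-sided function.

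\medskip\noindent\textbf{Proof of Item (1).}
By \eqref{eq:delta} and \eqref{eq:size}, the $m$-th terms contribute at most $C\eps\exp(-m^2)$ to $H_l$. Also $|\psi(0)-\theta_l|\le C\eps$. After the shift, the $m$-th terms depend only on the coordinates up to $2P_{e(m)}+2\le Cm\log^3(m+1)$. They can therefore contribute to $\var_k$ only if $m\ge C^{-1}k/\log^3(k+2)$. Summing gives Item (1).

\medskip\noindent\textbf{Proof of Item (2).}
Let $\Omega_m$ be the set of sequences in which $0$ belongs to an $m$-block. Put $\Psi_0=\psi(0)$. Let $\Psi_m=G(B)$ on $\Omega_m$, where $B$ is that block, and let $\Psi_m=\Psi_{m-1}$ elsewhere. By Lemmas \ref{lem:cubic} and \ref{lem:block}, $|\Psi_m|\le1$.

Along any orbit, the function $\Psi_m-\Psi_{m-1}-\mathbf 1_{\Omega_m}\Phi_m$ vanishes outside the $m$-blocks and sums to zero over each of them. Its Birkhoff sums are thus bounded, and for every invariant $\nu$,
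\begin{equation}\label{eq:telescope}
\int\Psi_m\,d\nu=\psi(0)+\sum_{k\le m}\int_{\Omega_k}\Phi_k\,d\nu .
\end{equation}
A sequence whose sites in $[-L_k,L_k]$ are all $e(k)$-legal belongs to $\Omega_k$. Hence $1-\nu(\Omega_k)\le3L_k\,\nu(0\text{ is not }e(k)\text{-legal})$. Put $v=\int\Phi\,d\nu$ and $\tau=4\eps\int D\,d\nu$. From \eqref{eq:size} and \eqref{eq:telescope} we get $|v|\le1+\tau/4$. For small $\eps$ we also have $\tau\le\frac12$ and $\langle v,\theta_l\rangle\ge\frac34$. Therefore
\[
\Big|\int H_l\,d\nu\Big|^2=|v-\tau\theta_l|^2\le\Big(1+\frac\tau4\Big)^2-\frac32\tau+\tau^2\le1-\frac\tau3 .
\]
If $\nu$ were periodic with $\tau=0$, all sites of its orbit would be $e$-legal for every $e$. The address rule would make the period divisible by every $\ell_e$, which is impossible.

\medskip\noindent\textbf{Proof of Item (3).}
Write a given unit vector as $\theta=z+\eps\sum_j\delta_{j-1}u_j$, using a cube that contains it. Choose $\xi$ according to Haar measure on the odometer $\varprojlim\Z/\ell_e\Z$. Prescribe
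\[
a_e(i)=\xi+i\bmod\ell_e,\qquad c_j(i)=n_ju_j\bmod q_j .
\]
Call the level $j$ \emph{open} at $i$ if $(\xi+i)\bmod L_j$ lies in $[L_{j-1},2L_{j-1})$. To obtain $R^e(i)$, start with $R_w=0$ for all $w\ne\emptyset$, and apply $\Theta_{u_j}$ for the open levels $j$ of generation $e$, in decreasing order of $j$. Each entry is a sum of at most $4^e$ products of at most two digit coordinates, so this is a register value.

At a junction of level $j$, the level $j$ is open on the inner side only. No lower level is open on either side, and the higher levels have the same status on both sides. No level changes status except at its own junctions. Thus all the rules hold.

As $P_e$ divides $\ell_{e-1}$, the value $R^e$ is constant on each interval of length $P_e$ whose initial address is divisible by $P_e$. Write the corresponding record on the translate of $I_e$ in that interval. Different generations use disjoint sites. Fill the unused sites with independent fair bits. By induction on $e$, the data read from the resulting sequence are the prescribed ones.

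The law $\nu$ of this sequence is invariant. Each site is unused with probability at least $\frac12$, so conditioning on $\xi$ gives $h(\sigma,\nu)\ge\frac12\log2$. Almost surely $D=0$, the site $0$ lies in a block of every level, and these blocks are uniform. By \eqref{eq:telescope} and Lemma \ref{lem:block}, $\int H_l\,d\nu=\varphi(\theta)=\theta$.\qed

\subsection{Proof of Theorem \ref{thm:ball}}
We prove both assertions together. Take $H_1,\dots,H_M$ from Proposition \ref{prop:shift}. By its Item (1) we can write
\[
H_l=\theta_l+\sum_{k\ge0}J_{l,k},\qquad|J_{l,k}|\le\eps\omega_k,\qquad\omega_k=C\exp\big(-ck^2/\log^6(k+2)\big),
\]
where $J_{l,k}$ depends only on the coordinates $0,\dots,k$. The constants $C,c$, and $C_1,C_2$ below, depend only on $d$.

Apply Lemma \ref{lem:horseshoe} with $\mathcal B=\{1,\dots,M\}\times\mathcal A$, and put $S=T^N$. Let
\[
\Lambda_l=\rho^{-1}\big((\{l\}\times\mathcal A)^{\N}\big),\qquad Z_l=\bigcup_{i=0}^{N-1}T^i\Lambda_l .
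\]
The compact sets $Z_l$ are pairwise disjoint and $SZ_l\subset Z_l$. For $x\in T^i\Lambda_l$ with $0\le i<N$, let $\gamma(x)$ be the $\mathcal A$-component of $\rho(T^{N-i}x)_0$. This function is locally constant.

Choose disjoint open sets $U_l\supset Z_l$ so small that $\gamma$ extends to a locally constant function on $U=\bigcup_lU_l$, and $SU_l\cap U_{l'}=\emptyset$ for $l\ne l'$. Let $\gamma$ be constant outside $U$, and put $\pi(x)=(\gamma(S^ix))_{i\ge0}$. Then $\pi$ is Borel and $\pi S=\sigma\pi$.

In the smooth case take a $C^\infty$ function $\chi:X\to[0,1]$, supported in $U$ and equal to $1$ on $\bigcup_lZ_l$. In the symbolic case take the $U_l$ clopen and $\chi=\mathbf 1_U$. Put $\chi_k=\prod_{i=0}^k\chi\circ S^i$, and define
\[
F=\chi\theta_l+\sum_{k\ge0}\chi_k\cdot(J_{l,k}\circ\pi)\quad\text{on }U_l,\qquad F=0\quad\text{outside }U .
\]

\medskip\noindent\textbf{Regularity.}
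The label $l$ and the factor $J_{l,k}\circ\pi$ are locally constant near the support of $\chi_k$. In the smooth case, the chain rule gives $\|\chi_k\|_{C^r}\le\exp(K_r(k+1))$ for some $K_r$. Since $\sum_k\omega_k\exp(K_rk)<\infty$ for every $r$, the function $F$ is $C^\infty$. In the symbolic case the $k$-th term depends only on the coordinates $|i|\le Nk+O(1)$. This gives the stated modulus, with new constants.

\medskip\noindent\textbf{The rotation set lies in the ball.}
Fix a unit vector $\theta$, and let $b_l=\beta(\langle\theta,H_l\rangle)$, computed on $\mathcal A^\N$. By Proposition \ref{prop:shift},
\begin{equation}\label{eq:bl}
b_l\le1,\qquad b_l\le\langle\theta,\theta_l\rangle+C\eps.
\end{equation}
Comparing $y\in\mathcal A^\N$ with the periodic sequence that repeats $y_0\dots y_{n-1}$ gives
\[
\sum_{i=0}^{n-1}\langle\theta,H_l(\sigma^iy)\rangle\le nb_l+C_1\eps .
\]
Split a segment of an $S$-orbit into maximal runs inside $U$. Each run stays in one $U_l$, and the number of runs is at most one more than the number of visits to $X\setminus U$. Apply the last inequality to each run, integrate, and let the length tend to infinity. For every $\mu\in\cM(X,T)$ we obtain
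\[
\sum_l\int_{U_l}\langle\theta,H_l\circ\pi\rangle\,d\mu\le\sum_lb_l\,\mu(U_l)+C_1\eps\,\mu(X\setminus U).
\]
On $U_l$ we have
\[
F-H_l\circ\pi=-(1-\chi)\theta_l-\sum_k(1-\chi_k)\,J_{l,k}\circ\pi .
\]
By \eqref{eq:bl}, $b_l-(1-\chi)\langle\theta,\theta_l\rangle\le\chi+C\eps(1-\chi)$. By invariance, $\int(1-\chi_k)\,d\mu\le(k+1)\int(1-\chi)\,d\mu$. Since $\sum_k(k+1)\omega_k<\infty$, these estimates combine to give
\begin{equation}\label{eq:final}
\int\langle\theta,F\rangle\,d\mu\le\int\chi\,d\mu+C_2\eps\int(1-\chi)\,d\mu .
\end{equation}
We choose $\eps<1/C_2$ at the outset. Then $\Rot(F)$ is contained in the unit ball.

\medskip\noindent\textbf{Periodic measures.}
Suppose that $\mu$ is periodic and $|\int F\,d\mu|=1$. By \eqref{eq:final}, $\chi=1$ on its orbit. Each $S$-orbit contained in that orbit stays in one $U_l$, and $F=H_l\circ\pi$ along it. By Item (2) of Proposition \ref{prop:shift}, the average of $F$ over each such $S$-orbit lies in the open ball. So does $\int F\,d\mu$, a contradiction.

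\medskip\noindent\textbf{The sphere is attained.}
Given a unit vector $\theta$, take $l$ and $\nu$ from Item (3) of Proposition \ref{prop:shift}. Identify $\{l\}\times\mathcal A$ with $\mathcal A$, lift $\nu$ through $\rho$ to an $S$-invariant measure $\tilde\nu$ on $\Lambda_l$, and put $\mu=\frac1N\sum_{i=0}^{N-1}T^i_*\tilde\nu$. For $x\in\Lambda_l$ and $0\le i<N$ we have $F(T^ix)=H_l(\sigma\rho(x))$. Hence $\int F\,d\mu=\theta$, and $h(T,\mu)\ge h_0:=(\log2)/(2N)$. By convexity, $\Rot(F)$ is the whole ball.\qed

\section{Complete staircases above the critical regularity}\label{sec:stair}
\subsection{A lemma}
The following is Gusfield's argument \cite{Gus}, applied to cycle means.

\begin{lemma}\label{lem:gusfield}
Consider a directed graph with $V$ vertices, no multiple edges and at least one cycle. Suppose that the edge weights are affine functions of $t$. Then the maximal mean weight of a cycle is the maximum of at most $V^2(2V)^{1+\log_2V}$ affine functions of $t$.
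\end{lemma}
\begin{proof}
Let $K(n)$ be the largest number of affine pieces in the maximal weight of a walk of length $n$ between two prescribed vertices. Then $K(1)=1$. For convex piecewise affine functions, the number of pieces of a sum or a maximum is at most the total number of pieces. Splitting a walk at an intermediate vertex therefore gives $K(n+n')\le V(K(n)+K(n'))$. By halving, $K(n)\le(2V)^{\lceil\log_2n\rceil}$. Finally, the maximal mean is attained by a closed walk of length at most $V$, and there are at most $V^2$ choices of its length and base vertex.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stair}}
Put $s=12(\log a)^2/\kappa$. We may assume that $s<1$. It suffices to work on an interval $I=(-R,R)$. Write $b(t)=\beta(f+tg)$.

Approximate $f$ and $g$ within $\exp(-\kappa k^2)$ by functions $f_k,g_k$ of the coordinates $|i|\le k$, and put $b_k(t)=\beta(f_k+tg_k)$. Then
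\[
|b-b_k|\le\eta_k:=(R+2)\exp(-\kappa k^2)\qquad\text{on }[-R-1,R+1].
\]
For large $k$, the function $b_k$ is the maximal cycle mean in the graph of admissible words of length $2k$. By Lemma \ref{lem:gusfield} it has $M_k$ pieces, where
\[
\log M_k\le\Big(\frac{4(\log a)^2}{\log2}+o(1)\Big)k^2 .
\]
Since $4/\log2<6$, we have $\sum_kM_k\eta_k^{s/2}<\infty$.

Let $E_k$ be the closed $\sqrt{\eta_k}$-neighborhood of the breakpoints of $b_k$, and let $E=\limsup E_k$. Then $E$ has Hausdorff dimension at most $s$. If $t\in I\setminus E_k$, then $b_k$ is affine on $[t-\sqrt{\eta_k},t+\sqrt{\eta_k}]$. By convexity, every subgradient of $b$ at $t$ is within $2\sqrt{\eta_k}$ of one of the $M_k$ slopes of $b_k$. As $\sum_kM_k\sqrt{\eta_k}<\infty$, the set of all subgradients of $b$ at points of $I\setminus E$ has Lebesgue measure zero. The Lebesgue measure of this set is exactly the mass that the measure $b''$ gives to $I\setminus E$. Thus, on $I$, the measure $b''$ is carried by $E$.\qed

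\section{Optimal orbits and equilibrium states}\label{sec:appl}
By Theorem \ref{thm:ball}, $\beta(f_\theta)=1$, and every invariant measure $\mu$ satisfies
\begin{equation}\label{eq:round}
\Big|\int F\,d\mu-\theta\Big|^2\le2\Big(1-\int f_\theta\,d\mu\Big).
\end{equation}
In particular, $\mu$ is $f_\theta$-maximizing if and only if $\int F\,d\mu=\theta$.

\subsection{Proof of Theorem \ref{thm:orbits}}
A point lies in $S^{op}_{f_\theta}$ exactly when all limits of its empirical measures are $f_\theta$-maximizing. By \eqref{eq:round}, this means that its averages of $F$ converge to $\theta$. Disjointness follows, and Theorem \ref{thm:ball} excludes periodic points.

That theorem also provides an $f_\theta$-maximizing measure of entropy at least $h_0$. Almost all its ergodic components are maximizing, and one of these, say $\mu$, has entropy at least $h_0$. The generic points of $\mu$ lie in $S^{op}_{f_\theta}$. By Bowen's theorem \cite{Bow}, the set of generic points of an ergodic measure $\mu$ has Bowen entropy $h(T,\mu)$. This gives the entropy bound.\qed

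\subsection{Proof of Theorem \ref{thm:eq}}
Comparing $\mu$ with a maximizing measure of entropy at least $h_0$ gives
\[
h(T,\mu)\ge h_0+s\Big(1-\int f_\theta\,d\mu\Big).
\]
The last term is nonnegative, so $h(T,\mu)\ge h_0$. It is also at most $h_{top}(T,X)$, and \eqref{eq:round} completes the proof.\qed

\end{document}
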